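\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\h}{{\cal H}}
\newcommand{\hfin}{{\cal H}_{\rm fin}}
\newcommand{\hh}{{\mathfrak H}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\pp}{{\cal P}}
\newcommand{\cc}{{\cal C}}
\newcommand{\dom}{{\cal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of Thermal Ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich and Merkli showed that an idealized atom, weakly coupled to a Bose
field at positive temperature, has no normal stationary state, because its
Liouvillian has no eigenvalues. We give a short proof of their theorem. An
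eigenvector contains neither incoming nor outgoing bosons. Comparing these two
facts shows that it lies in the kernel of an explicit bounded operator, and at
small coupling this contradicts the Fermi Golden Rule Condition. The argument
needs no Mourre estimate and no Feshbach map. It also enlarges the admissible
range of coupling constants from order $\gamma$ to order $\sqrt\gamma$, where
$\gamma$ is the Golden Rule constant.
\end{abstract}

\section{Introduction}

Black-body radiation contains quanta of arbitrarily high energy, so an atom
exposed to it should sooner or later lose its electron. Fr\"ohlich and Merkli
[FM] turned this expectation into a theorem for an atom with one bound state
and a continuum of scattering states, coupled linearly to a massless scalar
field at inverse temperature $\beta$. The dynamics is generated by a
Liouvillian
\[
L_\lambda=L_0+\lambda I .
\]
The operator $L_0$ has a single eigenvector, $\Psi_0$, which describes the
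bound atom in the thermal field. Suppose that Fermi's Golden Rule assigns to
this state an ionization rate of at least $\lambda^2\gamma>0$. The theorem
says that $L_\lambda$ has no eigenvalues for $0<|\lambda|<\lambda_0$, with
$\lambda_0$ proportional to $\gamma$. In particular, no normal state is
stationary.

The proof in [FM] rests on a positive commutator estimate. It requires a
virial theorem involving three successive commutators with an unbounded
conjugate operator, a selfadjoint approximation of the generator of energy
translations of the particle, a correction of the conjugate operator that
depends on the interaction, and a Feshbach reduction. The method was extended
to Schr\"odinger operators in [FMS] and [HS], which rely on the same virial
theorem. M\o ller [M\o] improved the number bound for eigenvectors of
Liouvillians and derived a virial theorem from it. All proofs of thermal
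ionization known to us follow the positive commutator route.

Our proof starts instead from an exact identity. Let $w(s)$ be the Fourier
transform of the operator-valued form factor of $I$. We show that, for any
$\lambda\neq0$, every eigenvector $\psi$ of $L_\lambda$ satisfies
\begin{equation}
T_\lambda\psi=0,\qquad\mbox{where}\quad
T_\lambda=\int_\R e^{isL_\lambda}\,w(s)\,e^{-isL_\lambda}\,ds .
\label{T}
\end{equation}
The operator $T_\lambda$ is bounded. The computation that gives (\ref{T})
also bounds the number of bosons in $\psi$. One commutator with a bounded
shift then shows that $\psi=\Psi_0+O(\lambda)$, up to a scalar factor. Hence
$T_0\Psi_0=O(\lambda)$. But the Golden Rule Condition implies
$\|T_0\Psi_0\|^2\geq\gamma$, so $|\lambda|$ is at least of order
$\sqrt\gamma$.

The proof of the spectral result uses only textbook facts about selfadjoint
operators and Fock space. To pass to stationary states we use, as does [FM],
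the standard form of a von Neumann algebra. No result of [FM] is assumed.

\medskip
{\it Organization of the paper.\ } Section \ref{model} contains the model and
the main results, Theorems \ref{main} and \ref{ion}. Identity (\ref{T}) is
stated as Theorem \ref{key} in Section \ref{identity}, where we also discuss
its origins. In Section \ref{mainproof} we deduce Theorem \ref{main} from it.
Section \ref{fa} establishes selfadjointness and the Heisenberg equation of
the field, and Section \ref{keyproof} proves Theorem \ref{key}. In Section
\ref{propproof} we check three elementary consequences of the hypotheses.

\section{The model and the main results}
\label{model}

\subsection{Definition of the model}

We keep the notation of [FM]. Scalar products are antilinear in the first
argument, and identity factors in tensor products are often omitted.

\subsubsection{The particle and the interaction}

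Let $\hh$ be a separable Hilbert space and let $E<0$. The particle is
described by
\[
\h_p=\cx\oplus L^2(\R_+,de;\hh),\qquad H_p=E\oplus e ,
\]
where $e$ acts by multiplication. The components of $\phi\in\h_p$ are written
$\phi(E)\in\cx$ and $\phi(e)\in\hh$, $e>0$. Let $\varphi_0=1\oplus0$, let
$p_0$ be the projection onto $\cx\varphi_0$, and put $\pbar_0=\one-p_0$. By
$\cc_p$ we denote complex conjugation on $\h_p$, relative to a fixed
orthonormal basis of $\hh$.

The interaction is specified by finitely many bounded selfadjoint operators
$G_\alpha$ on $\h_p$ and form factors $g_\alpha(\omega,\Sigma)$, where
$(\omega,\Sigma)\in\R_+\times S^2$ are polar coordinates in $\R^3$. We impose
the following conditions.

\begin{itemize}
\item[(A1)] The functions $g_\alpha(\cdot,\Sigma)$ are $C^2$. There are $p>2$,
$q>7/2$ and $C<\infty$ such that, for $n=0,1,2$ and all $\Sigma$,
\[
|\partial_\omega^n g_\alpha(\omega,\Sigma)|\leq
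\begin{cases}C\omega^{p-n},&\omega\leq1,\\ C\omega^{-q-n},&\omega\geq1.
\end{cases}
\]

\item[(A2)] For $e>0$,
\[
(G_\alpha\phi)(e)=\Gamma_\alpha(e)\phi(E)
+\int_0^\infty G_\alpha(e,e')\phi(e')\,de',
\]
with $C^1$ kernels $\Gamma_\alpha(e)\in\hh$ and
$G_\alpha(e,e')\in{\cal B}(\hh)$. For integers $m,n\geq0$ with $m+n\leq1$,
\[
\int\|e^{-m}\partial_e^n\Gamma_\alpha(e)\|^2\,de
+\iint\|e^{-m}\partial_e^nG_\alpha(e,e')\|^2\,de\,de'<\infty .
\]

\item[(A3)] (Fermi Golden Rule Condition.) Put
$F(\omega,\Sigma)=\sum_\alpha g_\alpha(\omega,\Sigma)G_\alpha$. There is a
$\gamma>0$ such that, for all sufficiently small $\epsilon>0$,
\[
\int_{-E}^\infty\! d\omega\int_{S^2}\! d\Sigma\,
\frac{\omega^2}{e^{\beta\omega}-1}\,
p_0F(\omega,\Sigma)\frac{\epsilon\,\pbar_0}{(H_p-E-\omega)^2+\epsilon^2}
F(\omega,\Sigma)^*p_0\geq\gamma p_0 .
\]
\end{itemize}

{\it Remark.\ } These are conditions (A1)--(A3) of [FM], with the parts that
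we do not need deleted. That paper asks for four derivatives in (A1), and for
three derivatives and a further ultraviolet bound in (A2). It displays the
bounds of (A1) only for small and for large $\omega$. Uniformity in $\Sigma$
on the compact interval in between is implicit there, since (A1) is used to
conclude that the derivatives are square integrable.

\subsubsection{The Liouvillian}

We work in the Araki--Woods representation [AW], in the form given to it by
Jak\v si\'c and Pillet [JP]. Let $\cal F$ be the bosonic Fock space over
$L^2(\R\times S^2,du\,d\Sigma)$, with vacuum $\Omega$, vacuum projection
$P_\Omega$, number operator $N$, and fields
$\varphi(f)=(a^*(f)+a(f))/\sqrt2$. Set
\begin{equation}
(\tau_\beta g)(u,\Sigma)=\sqrt{\frac{u}{1-e^{-\beta u}}}\,
\begin{cases}\sqrt u\,g(u,\Sigma),&u>0,\\
-\sqrt{-u}\;\overline g(-u,\Sigma),&u<0.\end{cases}
\label{tau}
\end{equation}
On $\h=\h_p\otimes\h_p\otimes{\cal F}$ we define
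\begin{align*}
L_0&=H_p\otimes\one-\one\otimes H_p+{\rm d}\Gamma(u),\\
V&=\sum_\alpha G_\alpha\otimes\one\otimes\varphi(\tau_\beta g_\alpha),\\
V'&=\sum_\alpha\one\otimes\cc_pG_\alpha\cc_p\otimes
\varphi(e^{-\beta u/2}\tau_\beta g_\alpha),
\end{align*}
and
\begin{equation}
L_\lambda=L_0+\lambda I,\qquad I=V-V',\qquad\lambda\in\R .
\label{L}
\end{equation}
Let $\hfin$ be the space of vectors with finitely many bosons. The operator
(\ref{L}) is essentially selfadjoint on $\dom=\dom(L_0)\cap\hfin$, by
Proposition \ref{sa} below. We denote its closure by $L_\lambda$, or simply
by $L$. The smaller domain used in [FM] gives the same closure, because it
contains a core for $L_0$ in each $n$-boson sector, and $I$ is bounded on each
sector.

\subsubsection{Normal invariant states and the kernel of $L_\lambda$}

The von Neumann algebra of the system and its dynamics are
\begin{align*}
\mm_\beta&={\cal B}(\h_p)\otimes\one\otimes
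\big\{e^{i\varphi(\tau_\beta g)}\ \big|\
g\in L^2(\R^3,(1+|k|^{-1})d^3k)\big\}'',\\
\sigma_{t,\lambda}(A)&=e^{itL_\lambda}Ae^{-itL_\lambda}.
\end{align*}
We quote the following facts about the uncoupled system; see [BR, Section
2.5.4] for the general theory and [AW], [DJ] for this representation. The
algebra $\mm_\beta$ is in standard form on $\h$, with a conjugation $J$ and a
closed cone $\pp\subset\h$ such that
\begin{itemize}
\item[(i)] every normal state is the vector state of exactly one $\xi\in\pp$;
\item[(ii)] $J\mm_\beta J=\mm_\beta'$, and $AJAJ\pp\subset\pp$ for
$A\in\mm_\beta$;
\item[(iii)] $e^{itL_0}\pp=\pp$, and $JVJ=V'$.
\end{itemize}
The next proposition is well known ([DJP], [FM]). We recall the usual argument.

\begin{proposition}
\label{kernel}
If $\ker L_\lambda=\{0\}$, then no normal state on $\mm_\beta$ is invariant
under $\sigma_{t,\lambda}$.
\end{proposition}

{\it Proof.\ } The vectors in $\hfin$ are analytic for $I$, $V$, $V'$ and
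their partial sums over $\alpha$, so these operators are essentially
selfadjoint on $\hfin$. Trotter's formula, applied to the sum over $\alpha$,
gives $e^{isV}\in\mm_\beta$. By (ii) and (iii), $e^{isV}$ commutes with
$Je^{isV}J=e^{-isV'}$, and their product $e^{isI}$ preserves $\pp$. Trotter's
formula for $L_0+\lambda I$ now gives $e^{itL}\pp\subset\pp$. If $\xi\in\pp$
represents an invariant state, then so does $e^{-itL}\xi\in\pp$. By (i) the
two vectors coincide for all $t$, and $L\xi=0$.\eop

\subsection{Result on thermal ionization}

\begin{theorem}
\label{main}
Assume (A1) and (A2), and fix any $\beta_0>0$. There is a constant $c>0$,
depending only on $\beta_0$, the $G_\alpha$ and the $g_\alpha$, with the
following property. If $\beta_0\leq\beta<\infty$ and (A3) holds, then
$c\sqrt\gamma\leq1$, and $L_\lambda$ has no eigenvalues for
\[
0<|\lambda|<c\sqrt\gamma .
\]
\end{theorem}

{\it Remark.\ } Since $c^2\gamma\leq c\sqrt\gamma$, this contains Theorem 2.3
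of [FM], with $\lambda_0(\beta)=c^2\gamma$. The constant $\gamma$ is
exponentially small for large $\beta$, so our range of couplings, like theirs,
shrinks as the temperature tends to zero. Uniformity in $\beta$ is addressed,
for a different model, in [HS].

\medskip
Together with Proposition \ref{kernel}, Theorem \ref{main} gives Theorem 2.4
of [FM], in the larger range of couplings.

\begin{theorem}[Thermal ionization]
\label{ion}
For $\beta$ and $\lambda$ as in Theorem \ref{main}, the system
$(\mm_\beta,\sigma_{t,\lambda})$ has no normal invariant state.
\end{theorem}

\section{An identity for eigenvectors}
\label{identity}

The structure of the particle plays no role in this section, nor in Sections
\ref{fa} and \ref{keyproof}. Let $L_p$ be any selfadjoint operator on a
separable Hilbert space $\cal K$. On $\h={\cal K}\otimes{\cal F}$ consider
$L=L_\lambda=L_0+\lambda I$, where
\begin{equation}
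L_0=L_p+{\rm d}\Gamma(u),\qquad
I=\sum_jB_j\otimes\big(a^*(v_j)+a(v_j)\big).
\label{abstract}
\end{equation}
The sum is finite, the $B_j$ are bounded and selfadjoint, and
$v_j\in L^2(\R\times S^2)$. We define $\hfin$ and $\dom$ as before. The
operator $I$ changes the number of bosons by one, and
\begin{equation}
\|I\phi\|\leq\kappa\,\|(N+1)^{1/2}\phi\|,\qquad
\kappa=2\sum_j\|B_j\|\,\|v_j\| .
\label{kappa}
\end{equation}

For $f\in L^2(\R\times S^2)$ put
\[
\check f(x)=\frac1{\sqrt{2\pi}}\int_\R e^{iux}f(u,\cdot)\,du\ \in L^2(S^2),
\qquad f_t=e^{-itu}f .
\]
Then $\check f_t(x)=\check f(x-t)$: free bosons move along the $x$-axis with
unit speed. The coupling at the point $x$ is the operator
\[
w(x):\h\to L^2(S^2)\otimes\h,\qquad
w(x)\phi=\sum_j\check v_j(x)\otimes B_j\phi .
\]
We assume that it is localized, in the sense that
\begin{equation}
M:=\int_\R(1+|x|)\,\|w(x)\|\,dx<\infty .
\label{M}
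\end{equation}
Operators on $\h$ act on $L^2(S^2)\otimes\h$ through the second factor. The
strong integral in (\ref{T}) then defines an operator
$T_\lambda:\h\to L^2(S^2)\otimes\h$ with $\|T_\lambda\|\leq M$.

\begin{theorem}
\label{key}
Assume (\ref{M}). Let $\lambda\neq0$, and let $\psi$ be a normalized
eigenvector of $L_\lambda$. Then
\begin{equation}
T_\lambda\psi=0 .
\label{null}
\end{equation}
Moreover, $\psi\in\dom(N^{1/2})$ and
\begin{equation}
\|N^{1/2}\psi\|\leq M|\lambda| .
\label{number}
\end{equation}
\end{theorem}

The proof is in Section \ref{keyproof}.

\medskip
{\it Remarks.\ } 1) The proof starts from the fact that eigenvectors are vacua
for the asymptotic fields. This idea goes back to H\o egh-Krohn [HK]; see also
[DG]. Hiroshima [Hi] used it to control the number of bosons in ground states.
For Liouvillians, number bounds like (\ref{number}) were obtained by
commutator methods; see [FM], [FMS], [M\o].

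2) We use both time directions at once. Identity (\ref{null}) is the
difference of the incoming and the outgoing vacuum conditions. It is analogous
to the vanishing on the energy shell in Agmon's treatment of embedded
eigenvalues of Schr\"odinger operators [Ag]. We are not aware of an earlier
use of (\ref{null}) to exclude eigenvalues of a Liouvillian.

\section{Proof of Theorem \ref{main}}
\label{mainproof}

\subsection{Strategy and concrete setting}

The Liouvillian (\ref{L}) has the form (\ref{abstract}), with
${\cal K}=\h_p\otimes\h_p$ and with $(B_j,v_j)$ running through the pairs
\[
\big(G_\alpha\otimes\one,\ 2^{-1/2}\tau_\beta g_\alpha\big),\qquad
\big(-\one\otimes\cc_pG_\alpha\cc_p,\
2^{-1/2}e^{-\beta u/2}\tau_\beta g_\alpha\big).
\]
Put $\Psi_0=\varphi_0\otimes\varphi_0\otimes\Omega$, so that $L_0\Psi_0=0$. We
first show that any eigenvector of $L_\lambda$ is close to $\cx\Psi_0$, and
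then insert this information into (\ref{null}). From now on, $k$ denotes
constants that depend only on $\beta_0$, the $G_\alpha$ and the $g_\alpha$.

For $h>0$, let $S_h$ be the isometry of $\h_p$ that fixes $\varphi_0$ and
shifts the continuum upwards:
\[
(S_h\phi)(e)=\phi(e-h)\ \mbox{ for }e>h,\qquad
(S_h\phi)(e)=0\ \mbox{ for }0<e\leq h .
\]
Conditions (A1)--(A3) enter only through the following three estimates, which
are proved in Section \ref{propproof}.

\begin{proposition}
\label{three}
Under the assumptions of Theorem \ref{main},
\[
{\rm(a)}\ \ \kappa+M\leq k,\qquad
{\rm(b)}\ \ \|(S_h-\one)G_\alpha\|\leq kh,\qquad
{\rm(c)}\ \ \|T_0\Psi_0\|^2\geq\gamma .
\]
\end{proposition}

\subsection{Eigenvectors are close to $\Psi_0$}

The next proof is a finite-difference virial argument with the bounded
operator $S_h$. Energy translations of the particle already motivate the
conjugate operator of [FM], and one-sided shifts are used in commutator theory
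in [HSp], [GGM].

\begin{proposition}
\label{close}
If $0<|\lambda|\leq1$ and $\psi$ is a normalized eigenvector of $L_\lambda$,
then
\begin{equation}
\|\Psi_0-\scal{\psi}{\Psi_0}\psi\|\leq k|\lambda| .
\label{near}
\end{equation}
\end{proposition}

{\it Proof.\ } Let $L\psi=\mu\psi$. By (\ref{number}),
$\|(N+1)^{1/2}\psi\|\leq k$, so $I\psi$ is defined. Since $\dom$ is a core for
$L_0$, testing the eigenvalue equation against $\dom$ shows that
$\psi\in\dom(L_0)$ and $L_0\psi=\mu\psi-\lambda I\psi$.

Let $S_h$ and $\pbar_0$ act on the first factor of $\h$. We have
$e^{itL_0}S_h=S_he^{it(L_0+h\pbar_0)}$. Hence $S_h$ preserves $\dom(L_0)$, and
$[L_0,S_h]=hS_h\pbar_0$. Since $S_h$ commutes with $V'$,
\begin{align*}
h\scal{\psi}{S_h\pbar_0\psi}
&=\scal{L_0\psi}{S_h\psi}-\scal{\psi}{S_hL_0\psi}\\
&=\lambda\scal{\psi}{(S_h-\one)V\psi}-\lambda\scal{(S_h^*-\one)V\psi}{\psi}.
\end{align*}
Both $S_h-\one$ and $S_h^*-\one=-S_h^*(S_h-\one)$ map into the range of
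$\pbar_0$. By Proposition \ref{three}(a),(b), the modulus of the right side is
therefore at most
\[
2|\lambda|\,\|\pbar_0\psi\|\,\|(S_h-\one)V\psi\|
\leq kh|\lambda|\,\|\pbar_0\psi\| .
\]
Divide by $h$ and let $h\to0$. Since $S_h\to\one$ strongly, we obtain
$\|(\pbar_0\otimes\one)\psi\|\leq k|\lambda|$. The same argument on the second
factor, with the roles of $V$ and $V'$ exchanged, gives
$\|(\one\otimes\pbar_0)\psi\|\leq k|\lambda|$; here we use that $S_h$ commutes
with $\cc_p$.

Finally, $\one-p_0\otimes p_0\otimes P_\Omega\leq
\pbar_0\otimes\one+\one\otimes\pbar_0+N$. Taking the expectation in $\psi$ and
using (\ref{number}), we get $1-|\scal{\psi}{\Psi_0}|^2\leq k\lambda^2$, which
is (\ref{near}).\eop

\subsection{Comparison with the Golden Rule}

Suppose that $0<|\lambda|\leq1$ and that $L_\lambda$ has a normalized
eigenvector $\psi$. By (\ref{null}) and (\ref{near}),
\begin{equation}
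\|T_\lambda\Psi_0\|=\big\|T_\lambda\big(\Psi_0-\scal{\psi}{\Psi_0}\psi\big)\big\|
\leq kM|\lambda| .
\label{small}
\end{equation}
Next, since $L_0\Psi_0=0$,
\[
(T_\lambda-T_0)\Psi_0=\int_\R\Big\{e^{isL}w(s)\big(e^{-isL}-e^{-isL_0}\big)
+\big(e^{isL}-e^{isL_0}\big)w(s)\Big\}\Psi_0\,ds .
\]
Neither $\Psi_0$ nor $w(s)\Psi_0$ contains any bosons, and Duhamel's formula,
(\ref{duhamel}) below, gives
$\|(e^{isL}-e^{isL_0})P_\Omega\|\leq\kappa|\lambda s|$. Thus
$\|(T_\lambda-T_0)\Psi_0\|\leq2\kappa M|\lambda|$. Combining this with
(\ref{small}) and Proposition \ref{three}(a),(c), we find
\[
\sqrt\gamma\leq\|T_0\Psi_0\|\leq k_0|\lambda| ,
\]
with $k_0$ depending only on $\beta_0$, the $G_\alpha$ and the $g_\alpha$. By
Proposition \ref{three}(a), we may take $k_0\geq M$ for all
$\beta\geq\beta_0$. Put $c=1/k_0$. Then $c\sqrt\gamma\leq c\|T_0\|\leq1$, and
no eigenvector exists if $0<|\lambda|<c\sqrt\gamma$. This proves Theorem
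\ref{main}.\eop

\section{Some functional analysis}
\label{fa}

We return to the setting (\ref{abstract}). Both propositions of this section
are standard, and we prove them to keep the paper self-contained. The first
proof is Carleman's argument for Jacobi matrices.

\begin{proposition}
\label{sa}
$L_0+\lambda I$ is essentially selfadjoint on $\dom$. For $\eta\in\hfin$,
\begin{equation}
e^{-itL}\eta=e^{-itL_0}\eta-i\lambda\int_0^te^{-i(t-s)L}Ie^{-isL_0}\eta\,ds .
\label{duhamel}
\end{equation}
\end{proposition}

{\it Proof.\ } Let $P_n$ be the projection onto $N\leq n$, and let $[\phi]_n$
be the $n$-boson component of $\phi$. Suppose that
$(L|_\dom)^*\phi=\pm i\phi$. Since $IP_n$ is bounded and $P_n$ commutes with
$L_0$, we have $P_n\phi\in\dom$. Taking imaginary parts in
\[
\pm i\|P_n\phi\|^2=\scal{LP_n\phi}{\phi}
=\scal{LP_n\phi}{P_n\phi}+\lambda\scal{I[\phi]_n}{[\phi]_{n+1}}
\]
gives $(n+1)^{-1/2}\|P_n\phi\|^2\leq
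\kappa|\lambda|\,\|[\phi]_n\|\,\|[\phi]_{n+1}\|$. The right side is summable
in $n$, which forces $\phi=0$.

For $\eta\in\dom$, formula (\ref{duhamel}) follows by differentiating
$e^{-i(t-s)L}e^{-isL_0}\eta$ in $s$. It extends by continuity to the range of
each $P_n$.\eop

\begin{proposition}
\label{heis}
Let $f\in L^2(\R\times S^2)$ and put $b(s)=\sum_j\scal{f_s}{v_j}B_j$. For
$\eta\in\hfin$ we have $e^{-itL}\eta\in\dom(N)$, and
\begin{equation}
e^{itL}a^*(f_t)e^{-itL}\eta
=a^*(f)\eta+i\lambda\int_0^te^{isL}b(s)^*e^{-isL}\eta\,ds .
\label{heisenberg}
\end{equation}
\end{proposition}

{\it Proof.\ } Put $I(t)=e^{itL_0}Ie^{-itL_0}$ and
$\eta(t)=e^{itL_0}e^{-itL}\eta$. Iterating (\ref{duhamel}) gives the Dyson
series
\[
\eta(t)=\sum_{n\geq0}(-i\lambda)^n\int_0^tdt_1\cdots\int_0^{t_{n-1}}dt_n\,
I(t_1)\cdots I(t_n)\eta .
\]
Indeed, if $\eta=P_m\eta$, then by (\ref{kappa}) both the $n$-th term and the
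remainder after $n$ iterations have norm at most
$|\kappa\lambda t|^n\sqrt{(m+n)!}\,\|\eta\|/n!$. The $n$-th term contains at
most $m+n$ bosons. The series thus converges in the graph norm of every power
of $N$, locally uniformly in $t$. Hence $\eta(t)$ is $C^1$ in these norms,
with derivative $-i\lambda I(t)\eta(t)$.

Define $\zeta(t)$ in the same way for $\zeta\in\hfin$. Since
$e^{-itL_0}a^*(f)e^{itL_0}=a^*(f_t)$ and $[I,a^*(f_t)]=b(t)^*$, we obtain
\begin{align*}
\frac d{dt}\scal{\zeta(t)}{a^*(f)\eta(t)}
&=i\lambda\scal{\zeta(t)}{[I(t),a^*(f)]\eta(t)}\\
&=i\lambda\scal{\zeta}{e^{itL}b(t)^*e^{-itL}\eta}.
\end{align*}
Integration gives (\ref{heisenberg}), because $\hfin$ is dense.\eop

\section{Proof of the eigenvector identity}
\label{keyproof}

{\it Proof of Theorem \ref{key}.\ } Let $L\psi=\mu\psi$. Call $f$ a test
function if $\check f:\R\to L^2(S^2)$ is continuous and compactly supported.
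Write $\check f(x)^*:L^2(S^2)\otimes\h\to\h$ for the partial scalar product
with $\check f(x)$. By Plancherel's theorem,
\begin{equation}
b(s)=\int_\R\check f(x)^*\,w(x+s)\,dx ,
\label{b}
\end{equation}
so $\int\|b(s)\|\,ds<\infty$ for every test function.

Fix a test function $f$ and $\eta\in\hfin$. By (\ref{heisenberg}), the vectors
$a^*(f_t)e^{-itL}\eta$ are bounded uniformly in $t$. They tend weakly to zero
as $t\to\pm\infty$. To see this, it is enough to pair them with the total set
of vectors $\chi=\phi\otimes a^*(h_1)\cdots a^*(h_n)\Omega$. For these,
\[
\big|\scal{a^*(f_t)e^{-itL}\eta}{\chi}\big|\leq\|\eta\|\,\|a(f_t)\chi\|\to0 ,
\]
since $\scal{f_t}{h_i}\to0$ by the Riemann--Lebesgue lemma.

Now take the scalar product of (\ref{heisenberg}) with $\psi$. As
$e^{-itL}\psi=e^{-it\mu}\psi$, the left side tends to zero in both time
directions. We conclude that
\[
\scal{a^*(f)\eta}{\psi}
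=i\lambda\int_0^{\pm\infty}\scal{\eta}{e^{is(L-\mu)}b(s)\psi}ds
\qquad\mbox{for all }\eta\in\hfin .
\]
By (\ref{b}) and Fubini's theorem, this means that $\psi\in\dom(a(f))$ and
that, for either sign,
\begin{equation}
a(f)\psi=\int_\R\check f(x)^*\,\Phi_\pm(x)\,dx ,
\label{pull}
\end{equation}
where
\[
\Phi_\pm(x)=i\lambda\int_0^{\pm\infty}e^{is(L-\mu)}w(x+s)\psi\,ds .
\]
The functions $\Phi_\pm$ are continuous, because $w$ is integrable. Since $f$
is an arbitrary test function, (\ref{pull}) implies $\Phi_+=\Phi_-=:\Phi$. At
$x=0$ this reads
\[
0=\Phi_+(0)-\Phi_-(0)=i\lambda\,T_\lambda\psi ,
\]
which proves (\ref{null}).

To estimate $\Phi$, use $\Phi_+$ for $x\geq0$ and $\Phi_-$ for $x<0$. This
gives
\[
\|\Phi(x)\|\leq|\lambda|\int_{|y|\geq|x|}\|w(y)\|\,dy .
\]
Bounding the square of the $L^2$ norm by the product of the $L^\infty$ and
$L^1$ norms, we get
\[
\int\|\Phi(x)\|^2dx\leq
2\lambda^2\int\|w(y)\|\,dy\int|y|\,\|w(y)\|\,dy\leq\lambda^2M^2 .
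\]
Choose an orthonormal basis $\{f^{(n)}\}$ of $L^2(\R\times S^2)$ consisting of
test functions. By (\ref{pull}) and Parseval's identity,
\[
\sum_m m\,\|[\psi]_m\|^2=\sum_n\|a(f^{(n)})\psi\|^2=\int\|\Phi(x)\|^2dx
\leq\lambda^2M^2 .
\]
Hence $\psi\in\dom(N^{1/2})$, and (\ref{number}) holds.\eop

\section{Proof of Proposition \ref{three}}
\label{propproof}

{\it Proof of (a).\ } By the Cauchy--Schwarz inequality and Plancherel's
theorem, $\int(1+|x|)\|\check v_j(x)\|\,dx\leq k\|v_j\|_{H^2}$, where
$H^2=H^2(\R;L^2(S^2))$. So it suffices to bound $\|v_j\|_{H^2}$ uniformly in
$\beta\geq\beta_0$.

Let $m_\beta(u)=(u/(1-e^{-\beta u}))^{1/2}$ be the first factor in
(\ref{tau}). Then
\[
e^{-\beta u/2}m_\beta(u)=m_\beta(-u),\qquad
m_\beta(u)=\beta^{-1/2}m_1(\beta u).
\]
The function $m_1$ is smooth, and $|y^nm_1^{(n)}(y)|\leq k(1+|y|)^{1/2}$ for
$n=0,1,2$. Therefore
$|u^nm_\beta^{(n)}(u)|\leq k(\beta_0^{-1}+|u|)^{1/2}$. Leibniz' rule and (A1)
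give, for $n=0,1,2$,
\[
|\partial_u^nv_j(u,\Sigma)|\leq
\begin{cases}k|u|^{p+1/2-n},&0<|u|\leq1,\\ k|u|^{1-q-n},&|u|\geq1.\end{cases}
\]
These bounds are square integrable. They also show that $v_j$ and
$\partial_uv_j$ tend to zero as $u\to0$, so the distributional derivatives
have no singular part at the origin. Thus $\|v_j\|_{H^2}\leq k$.\eop

{\it Proof of (b).\ } Let $\phi\in\h_p$ and $\chi=\pbar_0G_\alpha\phi$. By
(A2) and Fubini's theorem, $\chi$ has a weak derivative on $(0,\infty)$,
obtained by differentiating the kernels. The Cauchy--Schwarz inequality gives
$\|\chi'\|+\|e^{-1}\chi\|\leq k\|\phi\|$. In particular $\chi$ has a limit at
$e=0$, and this limit is zero because $e^{-1}\chi$ is square integrable. The
extension of $\chi$ by zero therefore belongs to $H^1(\R;\hh)$, and
\[
\|(S_h-\one)G_\alpha\phi\|=\|\chi(\cdot-h)-\chi\|\leq h\|\chi'\|
\leq kh\|\phi\| .
\]
This is (b).\eop

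{\it Proof of (c).\ } We project
$T_0\Psi_0=\int e^{isL_0}w(s)\Psi_0\,ds$ with
$\pbar_0\otimes p_0\otimes P_\Omega$. This removes the terms coming from $V'$.
The range of the projection in $\h$ is a copy of $L^2(\R_+;\hh)$, on which
$L_0$ acts as multiplication by $e-E$. Since
$\int e^{is\omega}\check v_j(s)\,ds=\sqrt{2\pi}\,v_j(-\omega,\cdot)$, the
projected vector is the function
\[
(\Sigma,e)\mapsto\sqrt\pi\,\sum_\alpha
(\tau_\beta g_\alpha)(E-e,\Sigma)\,\Gamma_\alpha(e).
\]
Using (\ref{tau}) and substituting $\omega=e-E$, we obtain
\begin{equation}
\|T_0\Psi_0\|^2\geq\pi\int_{-E}^\infty\!d\omega\int_{S^2}\!d\Sigma\,
\frac{\omega^2}{e^{\beta\omega}-1}\,
\Big\|\sum_\alpha\overline g_\alpha(\omega,\Sigma)\,
\Gamma_\alpha(E+\omega)\Big\|^2 .
\label{rate}
\end{equation}
On the other hand, (A3) states that, for small $\epsilon>0$,
\[
\gamma\leq\int_{-E}^\infty\!d\omega\int_{S^2}\!d\Sigma\,
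\frac{\omega^2}{e^{\beta\omega}-1}\int_0^\infty\!
\frac{\epsilon\,de}{(e-E-\omega)^2+\epsilon^2}\,
\Big\|\sum_\alpha\overline g_\alpha(\omega,\Sigma)\,\Gamma_\alpha(e)\Big\|^2 .
\]
The $\Gamma_\alpha$ belong to $H^1(\R_+;\hh)$, so they are bounded and
continuous. The integral over $e$ is thus at most
$k\sum_\alpha|g_\alpha(\omega,\Sigma)|^2$, and as $\epsilon\to0$ it converges
to $\pi$ times the squared norm at $e=E+\omega$. By dominated convergence, the
whole expression tends to the right side of (\ref{rate}). Hence
$\|T_0\Psi_0\|^2\geq\gamma$.\eop

\end{document}
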